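\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\dbs}{\overline{\dim}_B\,}
\newcommand{\dbi}{\underline{\dim}_B\,}
\newcommand{\Du}{\overline{D}_\rho}
\newcommand{\Dl}{\underline{D}_\rho}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{Quasi-Assouad Dimension via Fast Tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80, 28A78}
\keywords{Quasi-Assouad dimension, quasi-lower dimension, weak tangents}

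\begin{abstract}
Garc\'{\i}a and Hare bounded the quasi-Assouad and quasi-lower dimensions of a compact set in terms of tangents that are approached at a polynomial rate. We find the optimal bounds, for every tangent and every sequence of magnification ratios, and we prove a converse. In particular, the quasi-Assouad dimension is the supremum of the Hausdorff dimensions of the fast pseudo-tangents, provided the distortion of the magnifying maps may grow, however slowly. Bounded distortion does not suffice. There is a dual formula for the quasi-lower dimension. With two-sided convergence and subpolynomial distortion, both formulas hold on the line and both fail in $\rr^d$ for $d\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

The Assouad and lower dimensions measure how thick and how thin a set can be at an arbitrary location and between two arbitrary scales; the monograph \cite{Fr2} surveys the large literature on them. The quasi-Assouad dimension of L\"u and Xi \cite{LX} and the quasi-lower dimension \cite{CDW,GH} are defined in the same way, except that the two scales must be polynomially far apart. The first pair of dimensions can be read off from tangents. For the second pair, as far as we know, only the inequalities of Garc\'{\i}a and Hare \cite{GH} have been available. In this paper we put those inequalities in their optimal form and turn them into identities.

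Some notation is needed. Throughout, $E$ and $F$ are non-empty compact subsets of $\rr^d$ and $Q=[0,1]^d$. Balls are closed, cubes are parallel to the axes, logarithms are to base $2$, and a homothety is a map $x\mapsto\lambda x+v$ with $\lambda>0$. We write $E^{(t)}$ for the closed $t$-neighbourhood of $E$, and $N_r(A)$ for the smallest size of a cover of $A$ by balls of radius $r$. The constants implicit in $\lesssim$ and $\approx$ do not depend on the scales, the locations or the index $k$.

The \emph{quasi-Assouad dimension} $\dim_{qA}F$ is the infimum of the $s\ge0$ such that, for every $\delta>0$,
\[
N_r(F\cap B(x,R))\lesssim (R/r)^s\qquad\text{for } x\in F,\quad 0<r\le R^{1+\delta}\le R\le1 .
\]
The \emph{quasi-lower dimension} $\dim_{qL}F$ is the supremum of the $s$ for which the reverse estimate holds. Taking $\delta=0$ gives the Assouad and lower dimensions, $\dim_AF$ and $\dim_LF$. One has (see \cite{GH})
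\[
\dim_LF\le\dim_{qL}F\le\dim_HF\le\dbi F\le\dbs F\le\dim_{qA}F\le\dim_AF .
\]
It is convenient to use the exponents
\[
e_F(x,r,R)=\frac{\log N_r(F\cap B(x,R))}{\log(R/r)} .
\]
If $x_k\in F$, $r_k\to0$, $R_k\le1$ and $R_k/r_k\ge r_k^{-\delta}$ for some $\delta>0$, then
\begin{equation}\label{exp}
\dim_{qL}F\le\liminf_k e_F(x_k,r_k,R_k)\le\limsup_k e_F(x_k,r_k,R_k)\le\dim_{qA}F .
\end{equation}
Both ends are approached arbitrarily closely by such sequences, even with $R_k\to0$.

Weak tangents are Hausdorff limits of magnified pieces of a set, and they give bounds on its Assouad and lower dimensions \cite{MT,Fr1,FHOR}. Conversely, a theorem going back to Furstenberg \cite{Fu,KOR} says that $\dim_AF$ is the largest Hausdorff dimension of a weak tangent. The dual statement for $\dim_LF$ is in \cite{FHKY}. Garc\'{\i}a and Hare showed that these results fail for the quasi-Assouad dimension, but that some bounds survive if the tangent is approached at a polynomial rate; see also \cite[Section 5.3]{Fr2}. Tyson \cite{Ty} has recently noted that no analogue of Furstenberg's theorem is known for the Assouad spectrum, whose right endpoint is the quasi-Assouad dimension \cite{FHHTY}.

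In Section \ref{sec:bounds} we determine the best bounds that a given fast tangent, with given magnification ratios $b_k$, can provide. No growth condition on the $b_k$ is needed. As a consequence, the hypothesis $b_{k+1}\lesssim b_k$ of \cite{GH} can be replaced by $\log b_{k+1}\lesssim\log b_k$, and by nothing weaker.

In Section \ref{sec:converse} we prove the converse. Optimizing the new lower bound over the fast pseudo-tangents of \cite{GH} recovers the quasi-Assouad dimension of every compact set. If the distortion of the magnifications may tend to infinity, at any prescribed rate, we obtain a formula of Furstenberg's type, in terms of Hausdorff dimension. We also prove its counterpart for the quasi-lower dimension.

In Section \ref{sec:further} we show that the Hausdorff dimension formula is false for bounded distortion. We then ask whether one-sided convergence can be replaced by convergence in the Hausdorff metric. It can on the line, and it cannot in $\rr^d$ for $d\ge3$. This last question is left open in the plane.

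\section{Bounds from fast tangents}\label{sec:bounds}

We first fix the notions of tangent and state the earlier result. Put $p_H(X,Y)=\sup_{x\in X}\dist(x,Y)$, so that the Hausdorff distance is $d_H(X,Y)=\max\{p_H(X,Y),p_H(Y,X)\}$.

\begin{definition}\label{def:tan}
Let $T_k$ be bijections of $\rr^d$ with
\[
a_k|x-y|\le|T_kx-T_ky|\le b_k|x-y|,
\]
where $b_k\ge2$ increases to infinity and the \emph{distortion} $b_k/a_k$ is $b_k^{o(1)}$. Fix an \emph{order} $\epsilon>0$ and put $\rho_k=b_k^{-\epsilon}$. A non-empty compact set $\hat F\subset Q$ is
\begin{enumerate}
\item[(a)] an \emph{inner fast tangent} of $F$ if $p_H(\hat F,T_kF)\lesssim\rho_k$;
\item[(b)] an \emph{outer fast tangent} of $F$ if $p_H(T_kF\cap Q,\hat F)\lesssim\rho_k$ and all the sets $T_kF$ meet one compact subset of $\inte Q$;
\item[(c)] a \emph{two-sided fast tangent} of $F$ if $d_H(T_kF\cap Q,\hat F)\lesssim\rho_k$.
\end{enumerate}
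\end{definition}

Discarding finitely many $k$ is harmless. Thus a two-sided fast tangent is inner, and it is also outer if it meets $\inte Q$. For bounded distortion, (a) and (c) are the fast pseudo-tangents and the generalized fast tangents of \cite{GH}, and (b) is close to a condition suggested there. (In \cite{GH} the $b_k$ need only be unbounded. Passing to their successive records makes them increase and preserves the hypotheses below.) We shall refer to the following condition:
\begin{equation}\label{cone}
\exists\,\theta>0\ \ \forall\,x\in\hat F,\ R\le1\ \ \exists\,y\in\hat F:\qquad B(y,\theta R)\subset B(x,R)\cap Q .
\end{equation}

\begin{theorem}[Garc\'{\i}a and Hare \cite{GH}]\label{thm:GH}
Let $\hat F$ be a two-sided fast tangent of $F$ with bounded distortion.

(i) We have $\dbi\hat F\le\dim_{qA}F$. If $b_{k+1}\lesssim b_k$, then $\dim_{qA}\hat F\le\dim_{qA}F$.

(ii) If $\hat F$ meets $\inte Q$, then $\dim_{qL}F\le\dbs\hat F$. If also $b_{k+1}\lesssim b_k$ and \eqref{cone} holds, then $\dim_{qL}F\le\dim_{qL}\hat F$.
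\end{theorem}

They observe that (i) only requires an inner tangent. The $k$th magnification resolves $\hat F$ down to the scale $\rho_k$ and no further, which suggests the next definition.

\begin{definition}
For $E\subset Q$ and $0<\delta<1$, let $\Delta_k(\delta)$ be the set of triples $(x,r,R)$ with $x\in E$, $R\le1$ and $\rho_k\le r\le\rho_k^\delta R$. Let $\Delta_k^\circ(\delta)$ consist of those with $B(x,R)\subset Q$. Put
\[
\Du(E)=\lim_{\delta\to0}\ \limsup_{k\to\infty}\ \sup_{\Delta_k(\delta)}e_E,\qquad
\Dl(E)=\lim_{\delta\to0}\ \liminf_{k\to\infty}\ \inf_{\Delta_k^\circ(\delta)}e_E ,
\]
the latter when $E$ meets $\inte Q$. The limits in $\delta$ exist by monotonicity.
\end{definition}

Taking $r=\rho_k$ and $R$ fixed shows that
\begin{equation}\label{box}
\Du(E)\ge\limsup_k\frac{\log N_{\rho_k}(E)}{\log(1/\rho_k)}\ge\dbi E,\qquad \Dl(E)\le\dbs E .
\end{equation}
The gain can be large. The set $E=\{0\}\cup\{1/n:n\ge1\}$ has box dimension $1/2$, while the triples $(0,\rho_k,\sqrt{\rho_k})$ give $\Du(E)=1$ for every sequence $(\rho_k)$.

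\begin{theorem}\label{thm:bounds}
(i) If $\hat F$ is an inner fast tangent of $F$, then $\Du(\hat F)\le\dim_{qA}F$.

(ii) If $\hat F$ is a two-sided fast tangent of $F$ that meets $\inte Q$, then $\dim_{qL}F\le\Dl(\hat F)$. If $\hat F$ is an outer fast tangent, then $\dim_{qL}F\le\dbs\hat F$.

(iii) Let $E\subset Q$, $(b_k)$ and $\epsilon$ be arbitrary. There is a compact set $F$ having $E$ as a two-sided fast tangent, with these data and with bounded distortion, such that $\dim_{qA}F=\Du(E)$. If $E$ meets $\inte Q$, there is another such set $G$ with $\dim_{qL}G=\Dl(E)$.
\end{theorem}

\begin{proof}
(i) Fix $\delta$, let $k$ be large and take $(x,r,R)\in\Delta_k(\delta)$. Choose $z\in F$ with $|T_kz-x|\lesssim\rho_k$. As $\rho_k=o(R)$, every point of $\hat F\cap B(x,R)$ lies within $O(\rho_k)$ of $T_k(F\cap B(z,2R/a_k))$. Since $r\ge\rho_k$,
\begin{equation}\label{transfer}
N_r(\hat F\cap B(x,R))\lesssim N_{r/b_k}\bigl(F\cap B(z,2R/a_k)\bigr).
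\end{equation}
We have $R/r\ge b_k^{\epsilon\delta}$ and $b_k/a_k=b_k^{o(1)}$, so the ratio of the two new scales is $(R/r)^{1+o(1)}$. The smaller one is at least $b_k^{-1-\epsilon}$. Hence \eqref{exp} applies to the new triples and gives $\limsup_k\sup_{\Delta_k(\delta)}e_{\hat F}\le\dim_{qA}F$.

(ii) Take $(x,r,R)\in\Delta_k^\circ(\delta)$ and $z$ as before. For large $k$, the map $T_k$ sends $B(z,R/2b_k)$ into $B(x,3R/4)\subset Q$. The image of $F\cap B(z,R/2b_k)$ therefore lies within $O(\rho_k)$ of $\hat F\cap B(x,R)$, and
\[
N_{r/a_k}\bigl(F\cap B(z,R/2b_k)\bigr)\lesssim N_r(\hat F\cap B(x,R)).
\]
Now apply \eqref{exp} as in (i). For an outer tangent there are $z_k\in F$ and a fixed $R>0$ with $B(T_kz_k,R)\subset Q$. Then $N_{\rho_k/a_k}(F\cap B(z_k,R/b_k))\lesssim N_{\rho_k}(\hat F)$, and \eqref{exp} applies again.

(iii) By (i) and (ii), only $\dim_{qA}F\le\Du(E)$ and $\dim_{qL}G\ge\Dl(E)$ are needed. We may assume $b_1\ge8$ and $b_{k+1}\ge8b_k$. Indeed, choose such a subsequence greedily, and for each omitted index reuse the last map selected. This costs a bounded factor in the distortion and in the error, and passing to a subsequence can only decrease $\Du$ and increase $\Dl$.

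Put $T_kx=b_kx-(2,\dots,2)$. The open cubes $U_k=T_k^{-1}((-\rho_k,1+\rho_k)^d)$ lie in the disjoint cubes $b_k^{-1}[1,4]^d$. Let $Z_k$ be a maximal $\rho_k$-separated subset of $E$, and define
\[
F=\{0\}\cup\bigcup_kT_k^{-1}Z_k,\qquad H=[-1,1]^d\setminus\bigcup_kU_k,\qquad G=H\cup\bigcup_kT_k^{-1}E^{(\rho_k)} .
\]
Then $T_kF\cap Q=Z_k$ and $T_kG\cap Q=E^{(\rho_k)}\cap Q$, so $E$ is a two-sided fast tangent of both sets.

Let $s>\Du(E)$ and $\delta>0$. For all $x$ and $r\le R$,
\[
N_r(Z_k\cap B(x,R))\lesssim\rho_k^{-d\delta}(R/r)^s .
\]
To see this, note that up to a constant we may take $x\in E$, $r\ge\rho_k$ and $R\le1$. The estimate then follows from the definition of $\Du$ if $r\le\rho_k^\delta R$, and is trivial otherwise. By scaling it also holds for $T_k^{-1}Z_k$. The pieces of $F$ with $b_k>1/r$ lie in $[0,4r]^d$, and there are $O(\log(2/r))$ others. Thus
\[
N_r(F\cap B(x,R))\lesssim r^{-d\epsilon\delta}\log(2/r)\,(R/r)^s\qquad(r\le R\le1).
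\]
Since $\delta$ is arbitrary, $\dim_{qA}F\le s$.

Now let $0\le s<\Dl(E)$ and $\delta>0$. It suffices to show that
\begin{equation}\label{lowG}
N_r(G\cap B(x,R))\gtrsim r^{d\epsilon\delta}(R/r)^s\qquad(x\in G,\ r\le R\le1).
\end{equation}
Every ball of radius $t\le1$ centred in $H$ contains a ball of radius $\gtrsim t$ inside $H$. (If the centre is within $t/2$ of $0$, use the negative orthant. Otherwise a concentric ball of comparable radius meets at most one $U_k$, and half of it misses that cube.) So \eqref{lowG} holds if $B(x,R/2)$ meets $H$.

If it does not, then $B(x,R/2)\subset U_k$ for some $k$. Write $x'=T_kx$, $r'=b_kr$ and $R'=b_kR$. Then $R'\le3$, whence $\rho_k\gtrsim r^\epsilon$. If $R'\le8\rho_k$, the set $E^{(\rho_k)}\cap B(x',R')$ contains a ball of radius $\gtrsim R'$ and we are done. Otherwise pick $y\in E$ with $|y-x'|\le\rho_k$. Then $B(y,R'/4)\subset Q$, and
\[
N_t(E\cap B(y,R'/4))\gtrsim\rho_k^{d\delta}(R'/t)^s\qquad(t\ge\rho_k),
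\]
by the definition of $\Dl$ if $t\le\rho_k^\delta R'/4$, and trivially if not. This gives \eqref{lowG} when $r'\ge\rho_k$. When $r'<\rho_k$, take $t=\rho_k$. Passing to the $\rho_k$-neighbourhood and to the scale $r'$ multiplies the count by $\gtrsim(\rho_k/r')^d$, by volume, and \eqref{lowG} follows.
\end{proof}

\begin{corollary}\label{cor:growth}
Fix $(b_k)$ and $\epsilon$.

(i) Suppose $\log b_{k+1}\lesssim\log b_k$. Then $\dim_{qA}\hat F\le\dim_{qA}F$ for every inner fast tangent, and $\dim_{qL}F\le\dim_{qL}\hat F$ for every two-sided fast tangent satisfying \eqref{cone}.

(ii) Otherwise, both conclusions fail for two-sided fast tangents with these data and bounded distortion. One can have $\dim_{qA}F=0$ with $\dim_{qA}\hat F=d$. One can also have $\dim_{qL}F=d$ with $\dim_{qL}\hat F=0$ and \eqref{cone}.
\end{corollary}

\begin{proof}
(i) Choose $M$ with $\rho_{k-1}\le\rho_k^{1/M}$ for all $k$. Given $(x,r,R)$ with $r$ small and $R/r\ge r^{-\delta}$, let $k$ be least with $\rho_k\le r$. Then $r\le\rho_k^{1/M}$, so the triple belongs to $\Delta_k(\delta/M)$. Hence $\Du(\hat F)\ge\dim_{qA}\hat F$. Under \eqref{cone} we may pass to $(y,r,\theta R)\in\Delta_k^\circ(\delta/2M)$, so $\Dl(\hat F)\le\dim_{qL}\hat F$. Apply Theorem \ref{thm:bounds}.

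(ii) Choose $k_1<k_2<\cdots$ with $\log b_{k_j+1}/\log b_{k_j}\to\infty$, and let $\log(1/t_j)$ be the geometric mean of these two logarithms. We may assume $t_1\le1/4$ and $t_{j+1}\le t_j^3$. If $k_j<k\le k_{j+1}$ and $j\to\infty$, then $t_j=\rho_k^{o(1)}$ and eventually $t_{j+1}\le\rho_k$. With $x_0$ the centre of $Q$, put
\[
E_1=\{0\}\cup\bigcup_j\bigl(t_j^2\mathbb Z^d\cap[0,t_j]^d\bigr),\qquad
E_2=Q\setminus\bigcup_j\{x:t_j^2<|x-x_0|<t_j\}.
\]
The scales $t_j^2$ and $t_j/2$ show that $\dim_{qA}E_1=d$ and $\dim_{qL}E_2=0$, and $E_2$ satisfies \eqref{cone}. Since $N_{\rho_k}(E_1)\lesssim t_j^{-d}=\rho_k^{-o(1)}$, we have $\Du(E_1)=0$.

A ball $B(x,R)$ with $x\in E_2$ and $R\le1$ contains a ball of radius $\gtrsim t_j^2R$ that lies in $Q$ and avoids the first $j$ annuli. The other annuli lie in $B(x_0,\rho_k)$. So $N_r(E_2\cap B(x,R))\gtrsim(t_j^2R/r)^d$ for $r\ge\rho_k$, and $\Dl(E_2)=d$. Apply Theorem \ref{thm:bounds}(iii).
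\end{proof}

\section{Recovering the dimensions from tangents}\label{sec:converse}

Theorem \ref{thm:bounds}(iii) fixes the tangent and varies the set. In this section we fix the set and vary the tangent.

\begin{theorem}\label{thm:converse}
Let $F\subset\rr^d$ be non-empty and compact.

(i) We have
\[
\dim_{qA}F=\sup\{\Du(\hat F):\hat F\text{ is an inner fast tangent of $F$ with bounded distortion}\},
\]
where $(\rho_k)$ is the sequence belonging to $\hat F$.

(ii) We have
\[
\dim_{qA}F=\sup\{\dim_H\hat F:\hat F\text{ is an inner fast tangent of }F\}.
\]
Given any function $\psi$ with $\psi(b)\to\infty$ as $b\to\infty$, we may restrict to $b_k/a_k\le\psi(b_k)$.

(iii) We have
\[
\dim_{qL}F=\inf\{\dbs\hat F:\hat F\text{ is an outer fast tangent of }F\},
\]
and we may restrict to homotheties $T_k$.
\end{theorem}

In each part one inequality follows from Theorem \ref{thm:bounds} and \eqref{box}. For the other, compactness alone is of no use, because it gives no rate of convergence. Instead we construct the tangent from a very sparse sequence of magnifications.

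We need four lemmas. Choosing an extremal cube or ball, as we do in three of them, is a standard device; compare \cite{KOR,FHKY}. Let $\DD_n$ denote the half-open dyadic cubes of side $2^{-n}$. A finite measure $\mu$ is \emph{$(s,m)$-spread} in $P\in\DD_n$ if $\mu(P)>0$ and $\mu(P')\le2^{-si}\mu(P)$ whenever $P'\subset P$, $P'\in\DD_{n+i}$ and $0\le i\le m$.

\begin{lemma}\label{lem:thick}
Let $0<s<\dim_{qA}F$. There is $\epsilon_0>0$ such that, for arbitrarily large $n$, some measure on $F$ is $(s,\lfloor\epsilon_0n\rfloor)$-spread in a cube of $\DD_n$.
\end{lemma}

\begin{proof}
Take $s<t<\dim_{qA}F$. For some $\delta>0$ there are arbitrarily large $u$, and $v\ge(1+\delta)u$, such that a cube $P_0\in\DD_u$ contains at least $2^{t(v-u)}$ cubes of $\DD_v$ meeting $F$. Let $\mu$ put a unit mass at one point of $F$ in each of them. Among the cubes $P\subset P_0$ with $P\in\DD_n$ and $u\le n\le v$, choose one maximizing $2^{sn}\mu(P)$. Then $\mu$ is $(s,v-n)$-spread in $P$. Comparison with $P_0$ gives $sn+d(v-n)\ge su+t(v-u)$, that is,
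\[
(d-s)(v-n)\ge(t-s)(v-u)\ge(t-s)\frac{\delta}{1+\delta}\,n.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pieces}
Given $0<s<t$ and $N$, there is $L$ with the following property. If $m\ge L$ and $\mu$ is $(t,m)$-spread in $[0,1)^d$, then $\mu$ is $(s,m-L)$-spread in each of $N$ dyadic subcubes with sides at least $2^{-L}$ and pairwise disjoint closures.
\end{lemma}

\begin{proof}
Normalize so that $\mu([0,1)^d)=1$. Fix $j$ with $2^{tj}\ge2^{d+1}N$, and put $L=j+\lceil(dj+1)/(t-s)\rceil$. The subcubes in $\DD_j$ of mass at least $2^{-dj-1}$ carry at least half of the mass, so there are at least $2^dN$ of them. By parity, $N$ of them have disjoint closures. Inside each of these choose $P\in\DD_l$, with $j\le l\le m$, maximizing $2^{sl}\mu(P)$. Then $\mu$ is $(s,m-l)$-spread in $P$, and $2^{-dj-1}\le2^{sl}\mu(P)\le2^{-(t-s)l}$ gives $l\le L$.
\end{proof}

\begin{lemma}\label{lem:move}
Let $P_1,\dots,P_N$ and $K_1,\dots,K_N$ be two families of disjoint closed cubes in an open cube $\Omega$, listed from left to right if $d=1$. There is a diffeomorphism of $\rr^d$, equal to the identity outside a compact subset of $\Omega$, that maps each $P_i$ onto $K_i$ by a homothety. In particular, it is bi-Lipschitz.
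\end{lemma}

\begin{proof}
Deform the first family smoothly into the second through disjoint families in $\Omega$: shrink the cubes about their centres, move the centres without collisions, and expand. The velocity field of this motion is affine on each cube. Extend it by cut-off functions to a smooth time-dependent field supported in a compact subset of $\Omega$, and take the time-one map of its flow.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $s>\dim_{qL}F$. There are $\epsilon_0>0$, $x_k\in F$ and $R_k\to0$ such that
\[
N_{tR_k}(F\cap B(x_k,R_k))\lesssim t^{-s}\qquad\text{for }R_k^{\epsilon_0}\le t\le1 .
\]
\end{lemma}

\begin{proof}
Take $\dim_{qL}F<s'<s$. For some $\delta>0$ there are triples $(x,r,R)$ with $R$ arbitrarily small, $R/r\ge r^{-\delta}$ and $e_F(x,r,R)\le s'$. Let $\mu$ be counting measure on a maximal $r$-separated subset of $F$, so that $\mu(B(x,R))\lesssim(R/r)^{s'}$.

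Consider the balls $B(y,\sigma)\subset B(x,R)$ with $y\in F$ and $\sigma\ge r$. Each has mass at least $1$. Choose one for which $\sigma^{-s}\mu(B(y,\sigma))$ is at most twice the infimum. Comparison with $B(x,R)$ gives
\[
(r/\sigma)^s\lesssim(r/R)^{s-s'}\le\sigma^{\delta(s-s')}.
\]
So $r/\sigma\le\sigma^{2\epsilon_0}$ for a fixed $\epsilon_0>0$, once $R$ is small.

Let $r/\sigma\le t\le1/2$. A ball of radius $t\sigma$ centred in $F\cap B(y,\sigma/2)$ has mass at least $\frac12t^s\mu(B(y,\sigma))$, so at most $2t^{-s}$ such balls can be disjoint. Therefore $N_{2t\sigma}(F\cap B(y,\sigma/2))\le2t^{-s}$, and the balls $B(y,\sigma/2)$ have the required property.
\end{proof}

A singleton is always an inner fast tangent, by homotheties. In proving (i) and (ii) we may therefore assume $\dim_{qA}F>0$.

\begin{proof}[Proof of Theorem \ref{thm:converse}(i)]
Fix $0<s<\dim_{qA}F$ and $\eta>0$ with $8d\eta<s$ and $s+2\eta<\dim_{qA}F$. We construct a tangent with $\Du(\hat F)\ge s-8d\eta$.

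Let $\beta\ge2$ be a power of $2$, and let $3P$ denote the closed concentric triple of a cube $P$. A \emph{tree} of base $\beta$ and type $(w_1,\dots,w_m)$ consists of a dyadic cube, the root, and $m$ further generations of dyadic cubes. Each cube of generation $i-1$ contains exactly $w_i\ge1$ children, which are $\beta$ times smaller and have disjoint triples. The tree is \emph{in $F$} if all its cubes meet $F$. A tree can be pruned to any termwise smaller type, and keeping every $j$th generation gives a tree of base $\beta^j$.

\emph{Step 1: finding trees in $F$.} We use the usual uniformization, as in \cite{Bo}. Choose $\beta$ with $2\cdot4^d(1+d\log\beta)\le\beta^\eta$. By Lemma \ref{lem:thick}, for arbitrarily large $n$ and some $m\approx n$, a cube of $\DD_n$ contains at least $\beta^{(s+2\eta)m}$ dyadic cubes of side $2^{-n}\beta^{-m}$ meeting $F$.

Work upwards from these cubes. In each generation, keep the most populous residue class of positions modulo $4$. Sort the parents by the integer part of the logarithm of their number of remaining children, and keep the class with the most children. Then round the number of children down to a power of $2$. Each generation costs a factor of at most $\beta^\eta$. We obtain a tree in $F$ for which the numbers $u_i=\log_\beta w_i\in[0,d]$ have mean at least $s+\eta$.

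Cut the tree at an index maximizing the partial sums of $u_i-s$. This index is at least $\eta m/d$, and every final segment of the shortened sequence has mean at least $s$. We thus have a sequence of trees in $F$ with this last property, with roots in $\DD_{n_k}$ and heights $m_k\approx n_k\to\infty$.

\emph{Step 2: moving the roots.} Call $\tau$ \emph{admissible with margin $\kappa>0$} if, for every $l$, infinitely many of the sequences $(u_i)$ contain a segment of length at least $l$ and mean at least $\tau$ that ends at least $\kappa m_k$ places before the end. Let $\sigma\in[0,d]$ be the supremum of the numbers admissible with some margin, and let $\sigma-\eta$ be admissible with margin $\kappa$. Since $\sigma+\eta$ is not admissible with margin $\eta\kappa$, there is $j$ with the following property. For large $k$, every segment of length $j$ that ends at least $\eta\kappa m_k$ places before the end has mean less than $\sigma+\eta$.

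Pass to a subsequence in which the $k$th sequence has a segment of length $l_k\to\infty$ and mean at least $\sigma-\eta$, with margin $\kappa$. We argue as in Pliss's lemma \cite{Pl}. The partial sums of $u_i-(\sigma-2\eta)$ increase by at least $\eta l_k$ across this segment, so their minimum over it is attained $\gtrsim l_k$ places before its end. Take a cube of that generation as the new root. The remaining sequence has length at least $\kappa m_k$ and mean at least $s$.

Discard its last $\lceil\eta\kappa m_k\rceil$ generations, and fewer than $j$ more to make the height a multiple of $j$. Then keep every $j$th generation. After renaming, we have trees in $F$ of base $\gamma=\beta^j$, with roots in $\DD_{n_k}$, heights $m_k\approx n_k$ and types $(W^k_i)$. The numbers $U^k_i=\log_\gamma W^k_i$ satisfy
\begin{equation}\label{types}
U^k_i\le\sigma+\eta,\qquad\sum_{i\le m_k}U_i^k\ge(s-2d\eta)m_k,\qquad\sum_{i\le l}U^k_i\ge(\sigma-2\eta)l,
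\end{equation}
the last for each fixed $l$ and all large $k$.

\emph{Step 3: a common type.} Each $W^k_i$ has finitely many possible values. Passing to a subsequence, we may assume that $n_k$ increases, that $m_{k-1}\le\eta m_k$ (with $m_0=0$), that $m_k\log\gamma/n_k\to c\in(0,\infty)$, and that there is a sequence $(W_i^\infty)$ with $W^k_i=W_i^\infty$ for $i\le m_{k-1}$. Put $U_i^\infty=\log_\gamma W_i^\infty$ and
\[
W_i=\min\{W_i^k,W_i^\infty\}\qquad\text{for }m_{k-1}<i\le m_k .
\]
Then $W_i\le W_i^k$ whenever $i\le m_k$. By \eqref{types}, the numbers $\sigma+\eta-U_i^\infty$ are non-negative, their sum over $i\le m_k$ is at most $3\eta m_k$, and
\[
\min\{U_i^k,U_i^\infty\}\ge U_i^k-(\sigma+\eta-U_i^\infty).
\]
The indices $i\le m_{k-1}$ cost at most $d\eta m_k$. Hence
\begin{equation}\label{count}
W_1\cdots W_{m_k}\ge\gamma^{(s-6d\eta)m_k}.
\end{equation}

\emph{Step 4: the tangent.} Fix an infinite tree of base $\gamma$, root $[0,1)^d$ and type $(W_i)$. One exists, since in each generation we can copy an arrangement of children from a pruning of one of our trees. Let $\hat F$ be the intersection of the closures of its generations.

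Prune the $k$th tree to type $(W_1,\dots,W_{m_k})$, and map its root onto $[0,1)^d$ by a homothety $S_k$. Match its cubes with those of the infinite tree, generation by generation, preserving order if $d=1$. Up to homothety there are only finitely many arrangements of children. By Lemma \ref{lem:move}, there is a constant $A$ such that each matched pair $P,\tilde P$ admits an $A$-bi-Lipschitz bijection $3P\to3\tilde P$ which is a translation on $\partial(3P)$ and translates the triple of each child onto the matched triple.

We glue these maps, in the manner of Mattila and Saaranen \cite{MS}. Use the map of $3P$ outside the triples of the children of $P$, translations on the triples of the last generation, and the identity outside $3Q$. The result is a homeomorphism $h_k$ of $\rr^d$. Both $h_k$ and $h_k^{-1}$ are $A$-Lipschitz on each of finitely many closed sets covering $\rr^d$, and hence globally.

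Put $T_k=h_kS_k$, $a_k=2^{n_k}/A$ and $b_k=A2^{n_k}$. Every cube of generation $m_k$ of the infinite tree meets $T_kF$, so $p_H(\hat F,T_kF)\le\sqrt d\,\gamma^{-m_k}$. With $\epsilon=(1-\eta)c$ we have $\gamma^{-m_k}\le\rho_k\le\gamma^{-(1-2\eta)m_k}$ for large $k$. Thus $\hat F$ is an inner fast tangent with distortion $A^2$. It meets the closure of each cube of generation $m_k$, and a ball of radius $\rho_k$ meets $\lesssim\gamma^{2d\eta m_k}$ of these. By \eqref{count}, $N_{\rho_k}(\hat F)\gtrsim\rho_k^{-(s-8d\eta)}$, and \eqref{box} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}(ii)]
Fix $0<s<t<\dim_{qA}F$, and let $\epsilon_0$ be given by Lemma \ref{lem:thick} for the exponent $t$. We construct finite families $\KK_k$ of disjoint closed cubes of side $\ell_k$, with masses $\nu(K)$. Start with $\KK_0=\{Q\}$ and $\nu(Q)=1$.

Suppose $\KK_{k-1}=\{K_1,\dots,K_N\}$, and let $L$ be given by Lemma \ref{lem:pieces}. Take a cube of $\DD_n$ from Lemma \ref{lem:thick}, with $n$ large, and map it onto $[0,1)^d$ by a homothety $S$. We obtain a measure $\mu$ on $SF$ that is $(s,m_k)$-spread in cubes $P_1,\dots,P_N$, where $m_k=\lfloor\epsilon_0n\rfloor-L$. Lemma \ref{lem:move} provides a map $h$ taking each $\overline{P_i}$ onto $K_i$ by a homothety. The $P_i$ have sides at least $2^{-L}$, so they range over finitely many configurations. Hence $h$ may be taken $A_k$-bi-Lipschitz, with $A_k$ \emph{independent of $n$}.

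Put $T_k=hS$, $a_k=2^n/A_k$ and $b_k=A_k2^n$. Choose $n$ so large that
\[
m_k\ge k,\qquad b_k>b_{k-1},\qquad A_k^2\le\min\{\psi(b_k),b_k^{1/k}\},\qquad 2^{-m_k}\le b_k^{-\epsilon_0/2}.
\]
Divide each $K_i$ into $2^{dm_k}$ congruent cubes, and distribute $\nu(K_i)$ among them in the proportions given by $\mu$ in $P_i$. Those of positive mass meet $T_kF$. Replace each of these by the concentric closed cube of half the side, with the same mass. This defines $\KK_k$, and $\ell_k=2^{-m_k-1}\ell_{k-1}$.

Let $\hat F=\bigcap_k\bigcup\KK_k$. Then $p_H(\hat F,T_kF)\le2\sqrt d\,\ell_k\lesssim b_k^{-\epsilon_0/2}$, so $\hat F$ is an inner fast tangent with the required distortion. The masses define a probability measure $\nu$ on $\hat F$, and $\nu(K)\le2^{-s(m_1+\dots+m_k)}=(2^k\ell_k)^s$ for $K\in\KK_k$.

Let $\ell_k\le r<\ell_{k-1}$, and choose $0\le i\le m_k$ with $2^{-i}\ell_{k-1}\approx r$. A ball of radius $r$ meets $O(1)$ members of $\KK_{k-1}$, and $O(1)$ of the $2^{di}$ congruent subcubes of each. Therefore
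\[
\nu(B(x,r))\lesssim2^{-si}(2^{k-1}\ell_{k-1})^s\lesssim(2^kr)^s .
\]
Since $r<\ell_{k-1}\le2^{-k(k-1)/2}$, we have $2^k=r^{-o(1)}$. The mass distribution principle gives $\dim_H\hat F\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}(iii)]
Let $s>\dim_{qL}F$, and take $\epsilon=\epsilon_0$, $x_k$ and $R_k$ from Lemma \ref{lem:thin}. Let $T_k$ be the homothety of ratio $b_k=\sqrt d/R_k$ that sends $x_k$ to the centre of $Q$. The sets $X_k=T_kF\cap Q$ satisfy $N_t(X_k)\lesssim t^{-s}$ for $\rho_k\le t\le1$. Pass to a subsequence such that $b_k$ increases and $d_H(X_k,X)\le2^{-k}$ for a compact set $X$.

Let $Z_k$ be a maximal $\rho_k$-separated subset of $X_k$, and put $\hat F=X\cup\bigcup_kZ_k$. This set is compact and $p_H(X_k,\hat F)\le\rho_k$, so it is an outer fast tangent. Both $N_t(X)$ and $N_t(Z_k)$ are $\lesssim t^{-s}$ for all $t\le1$, and $Z_k\subset X^{(t)}$ once $2^{-k}\le t$. Hence $N_{2t}(\hat F)\lesssim t^{-s}\log(2/t)$, and $\dbs\hat F\le s$.
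\end{proof}

\section{Further properties}\label{sec:further}

\subsection{Bounded distortion}

The next example shows that $\psi$ cannot be bounded in Theorem \ref{thm:converse}(ii). It also shows that Theorem \ref{thm:converse}(i) becomes false if $\Du$ is replaced by the lower box dimension that appears in Theorem \ref{thm:GH}.

\begin{proposition}
There is a compact set $F\subset\rr$ with $\dim_{qA}F=5/12$ such that every inner fast tangent with bounded distortion has $\dbi\hat F\le1/3$.
\end{proposition}

\begin{proof}
Divide $\mathbb N$ into consecutive periods. The $i$th period consists of a \emph{full} stretch of length $i$, then an \emph{empty} stretch of length $2i$, then a \emph{mixed} stretch of length $3i$. Let $\Lambda$ consist of the full stretches and the even numbers in the mixed ones. Put
\[
F=\Bigl\{\sum_{j\in\Lambda}\omega_j2^{-j}:\omega_j\in\{0,1\}\Bigr\},\qquad\lambda(u,v)=\#(\Lambda\cap(u,v]).
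\]
For $x\in F$ we have $N_{2^{-v}}(F\cap B(x,2^{-u}))\approx2^{\lambda(u,v)}$. Since $\lambda(u,v)=\frac5{12}(v-u)+O(\sqrt v)$, we get $\dim_{qA}F=5/12$.

Let $\hat F$ be as in the statement, and put $n_k=\lfloor\log b_k\rfloor$. For integers $0\le u\le v$, let $g(u,v)=\log\sup_{x\in\rr}N_{2^{-v}}(\hat F\cap B(x,2^{-u}))$. Then $g(u,w)\le g(u,v)+g(v,w)$. Since the distortion is bounded, the argument for \eqref{transfer} gives a constant $C$ with
\begin{equation}\label{g}
g(u,v)\le\lambda(n_k+u,n_k+v)+C\qquad(0\le u\le v\le\epsilon n_k).
\end{equation}

Suppose first that $g(u,v)\le(v-u)/2+C+1$ for all $u\le v$. The interval $(n_k,n_k+\lfloor\epsilon n_k\rfloor]$ meets $O(\sqrt{n_k})$ stretches. Use \eqref{g} on the empty ones, and the assumed bound on the others, which fill two thirds of the interval up to $O(\sqrt{n_k})$. This gives $g(0,\lfloor\epsilon n_k\rfloor)\le\epsilon n_k/3+O(\sqrt{n_k})$, so $\dbi\hat F\le1/3$.

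Suppose instead that this bound fails for some fixed $u,v$. By \eqref{g}, for all large $k$ the interval $(n_k+u,n_k+v]$ meets a full stretch, of length $i\approx\sqrt{n_k}$. Let the following empty stretch end at $n_k+w$. Then $2i\le w\le3i+v\le\epsilon n_k$, and \eqref{g} gives $g(0,w)\le w-2i+C\le w/3+O(1)$. Again $\dbi\hat F\le1/3$.
\end{proof}

\subsection{Two-sided tangents on the line}

Garc\'{\i}a and Hare \cite{GH} found subsets of $\rr$, of any quasi-Assouad dimension in $(0,1)$, whose two-sided tangents with bounded distortion are all finite sets or intervals. The subpolynomial distortion allowed in Definition \ref{def:tan} removes this obstacle.

\begin{theorem}\label{thm:line}
For every non-empty compact set $F\subset\rr$,
\[
\dim_{qA}F=\sup\dim_H\hat F\qquad\text{and}\qquad\dim_{qL}F=\inf\dbs\hat F,
\]
where $\hat F$ ranges over the two-sided fast tangents of $F$ that meet $(0,1)$.
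\end{theorem}

\begin{proof}
By Theorem \ref{thm:bounds} we only have to construct tangents. Both constructions follow one scheme, which starts from $\KK_0=\{[0,1]\}$. Suppose $\KK_{k-1}$ consists of disjoint closed intervals $K_1<\dots<K_N$ of length $\ell_{k-1}$. Below, $n$ is large and $o(n)$ may depend on $k$.

We shall find a homothety $S$ of ratio $2^n$ and open intervals $J_0<\dots<J_N$ in $[-2,2]$, of lengths $2^{-o(n)}$, that miss $SF$. Each closed interval $I_i$ between $J_{i-1}$ and $J_i$ will meet $SF$. We shall also specify increasing piecewise affine maps $I_i\to K_i$, with slopes independent of $n$ up to constants. Extend these to an increasing homeomorphism $h$ of $\rr$ that is affine on each $J_i$, sends the outer endpoints of $J_0$ and $J_N$ to $-1$ and $2$, and has slope $1$ beyond them. Then $h$ is $2^{o(n)}$-bi-Lipschitz. With $T_k=hS$, the set $T_kF\cap[0,1]$ lies in $\bigcup_iK_i$ and meets every $K_i$.

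Divide each $K_i$ into $3\cdot2^{m_k}$ equal intervals, where $m_k=\epsilon_0n+O(1)$ is specified below. Let $\KK_k$ consist of the middle halves of those that meet $T_kF$. The set $\hat F=\bigcap_k\bigcup\KK_k$ lies in $(0,1)$ and meets every member of every $\KK_k$. Hence $d_H(T_kF\cap[0,1],\hat F)\le2\ell_k$. If $n$ is taken large enough at each step, then $m_k\ge k$ and $\hat F$ is a two-sided fast tangent of order $\epsilon_0/2$.

\emph{The first formula.} Let $0<s<\dim_{qA}F$. Suppose that for some $\kappa>0$ there are arbitrarily short intervals $I$ in which every open subinterval of length $|I|^{1+\kappa}$ meets $F$. Then $[0,1]$ is a two-sided fast tangent and we are done. Otherwise, every interval $I$ contains an open interval of length $|I|^{1+o(1)}$ missing $F$, uniformly as $|I|\to0$.

Take $S$, $\mu$, $L$, $m_k$ and $P_1<\dots<P_N$ as in the proof of Theorem \ref{thm:converse}(ii). We can choose $J_0,\dots,J_N$ in the middle thirds of $(-1,0)$, of the gaps between consecutive $P_i$, and of $(1,2)$. Map $I_i$ onto $K_i$ by three affine pieces, so that $\overline{P_i}$ goes onto the middle third. Distribute $\nu(K_i)$ over that third as before, giving the other intervals mass zero. The same estimate yields $\nu(B(x,r))\lesssim(6^kr)^s$ for $\ell_k\le r<\ell_{k-1}$, so $\dim_H\hat F\ge s$.

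\emph{The second formula.} If $\dim_{qL}F=1$, any tangent just constructed will do. So let $\dim_{qL}F<s<1$. Suppose that for some $\kappa>0$ there are arbitrarily small balls centred in $F$ with $F\cap B(x,R)\subset B(x,R^{1+\kappa})$. Then $\{1/2\}$ is a two-sided fast tangent and we are done. Otherwise, every ball $B(x,R)$ centred in $F$ contains a point of $F$ at distance $R^{1+o(1)}$ from $x$.

Let $S$ map a ball from Lemma \ref{lem:thin} onto $[-1,1]$. Apply the last property $N$ times, each time with half the distance previously obtained. This gives $N$ points of $SF\cap[-1/2,1/2]$ at mutual distances $2^{-o(n)}$. Recall that $N_t(SF\cap[-1,1])\lesssim t^{-s}$ for $t\ge2^{-\epsilon_0n}$. Taking $t$ to be a small multiple of $\lambda^{1/(1-s)}$, we see that each subinterval of $[-1,1]$ of length $\lambda=2^{-o(n)}$ contains an open interval of length $\gtrsim\lambda^{1/(1-s)}$ missing $SF$. So we can choose $J_0,\dots,J_N\subset[-1,1]$ interlacing the $N$ points.

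Map $I_i$ into $K_i$ with slope $\ell_{k-1}/2$, and put $m_k=\lfloor\epsilon_0n\rfloor$. Then $N_{t\ell_{k-1}}(T_kF\cap K_i)\lesssim t^{-s}$ for $2^{-m_k}\le t\le1$. By induction there is a constant $C$ with $\#\KK_k\le C^k\ell_k^{-s}$, and $N_r(\hat F)\lesssim C^kr^{-s}$ for $\ell_k\le r<\ell_{k-1}$. As $C^k=r^{-o(1)}$, we get $\dbs\hat F\le s$.

In every case at least one of the two constructions applies, so the family of tangents is non-empty. This also covers $\dim_{qA}F=0$.
\end{proof}

\subsection{Two-sided tangents in higher dimensions}

For $d\ge3$ there is a topological obstruction to Theorem \ref{thm:line}. The example is in the spirit of Antoine's necklace, with linking numbers that change with the scale.

\begin{theorem}\label{thm:link}
For every $d\ge3$ there is a compact set $F\subset\rr^d$ of positive Lebesgue measure all of whose two-sided fast tangents lie in $\partial Q$.
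\end{theorem}

Thus $\dim_{qA}F=d$, while these tangents have dimension at most $d-1$, and none of them meets $\inte Q$. So neither formula of Theorem \ref{thm:line} extends to $\rr^d$.

\begin{proof}
\emph{The building block.} Let $\Gamma$ be a unit circle centred at $0$, and put $V=\Gamma^{(1/2)}$ and $V'=\Gamma^{(1/4)}$. For each prime $p$, fix a smooth simple closed curve $\gamma_p\subset\Gamma^{(1/8)}$ that winds $p$ times along $\Gamma$. Choose $\tau_p<1/100$ so small that $W'=\gamma_p^{(3\tau_p)}$ is a tubular neighbourhood of $\gamma_p$, and put $W=\gamma_p^{(\tau_p)}$. We call the open set $M_p=\inte V\setminus W$ a \emph{moat}. It has three properties.
\begin{enumerate}
\item[(a)] Its boundary has two components, $\partial W$ and $\partial V$, each of diameter at least $1$. They contain a loop parallel to $\gamma_p$ and a meridian $(d-2)$-sphere, respectively, and these have linking number $\pm p$.
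\item[(b)] Every cycle of positive dimension in $W'$ is homologous in $V'$ to $p$ times a cycle. Its linking number with any cycle of complementary dimension outside $V'$ is therefore divisible by $p$.
\item[(c)] There is $C_p\ge1$ such that for all $x\notin M_p$ and $t>0$, some $y\in B(x,C_pt)$ has $\dist(y,M_p)\ge t$. (Move along a normal if $t$ is small, and leave $B(0,t+2)$ if it is not.)
\end{enumerate}

\emph{The set.} Take $n_0\ge10$ large, and primes $p_n\to\infty$ so slowly that $C_{p_n}\le n$ and $\tau_{p_n}\ge1/n$ for $n>n_0$. Put $F_{n_0}=B(0,1)$. At stage $n>n_0$, choose a maximal $10^{-n}$-separated subset of $\{y:B(y,10^{-n})\subset F_{n-1}\}$. Obtain $F_n$ from $F_{n-1}$ by removing, for each chosen $y$, the moat $y+n^{-1}10^{-n}M_{p_n}$. Let $F=\bigcap_nF_n$.

The volume removed is $\lesssim\sum_{n>n_0}n^{-d}$, so $F$ has positive measure if $n_0$ is large. A moat of stage $n$ is at distance at least $10^{-n}/2$ from the other moats of stage at most $n$, and from the exterior of the unit ball. In particular, $F$ contains the boundary of every moat.

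We claim that for $x\in F$ and $n>n_0$, the ball $B(x,2n10^{-n})$ contains the solid torus $V$ of a moat of stage $n$. By maximality, it suffices to find $y\in B(x,n10^{-n})$ with $B(y,10^{-n})\subset F_{n-1}$. If $y=x$ does not work, then $x$ is within $10^{-n}$ of an earlier moat or of the exterior of the unit ball. By (c), or its obvious analogue for the exterior, and by continuity, some $y\in B(x,n10^{-n})$ is at distance exactly $10^{-n}$ from that set. All the other such sets are at least $4\cdot10^{-n}$ from $y$. This proves the claim.

\emph{The obstruction.} Suppose that $d_H(T_kF\cap Q,\hat F)\le C\rho_k$ for all $k$, and that $B(\hat x,2\theta)\subset Q$ for some $\hat x\in\hat F$ and $\theta>0$. For large $k$, pick $x\in F$ with $|T_kx-\hat x|\le\theta$, and let $n$ be least with $2n10^{-n}\le\theta/b_k$. By the claim there is a moat of stage $n$ whose sets, again denoted by $V,V',W,W'$, satisfy $T_kV\subset Q$. The radius of its tube $W$ is $\tau\ge n^{-2}10^{-n}=b_k^{-1+o(1)}$, whereas $\rho_k/a_k=b_k^{-1-\epsilon+o(1)}$. Fix $k$ so large that $2C\rho_k/a_k\le\tau$.

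For $l>k$, consider the homeomorphism $g=T_k^{-1}T_l$. Since $d_H(T_lF\cap Q,T_kF\cap Q)\le2C\rho_k$, every point of $gF\cap V$ is within $\tau$ of $F$, and every point of $F\cap V$ is within $\tau$ of $gF$. Now $F$ misses the moat and contains $\partial W$. It follows that $gF\cap V'$ is a non-empty subset of $\inte W'$. Hence
\[
A=\{z\in F:g(z)\in V'\}
\]
is non-empty, and both open and closed in $F$. Also $T_lA\subset Q$, so $\diam A\le\sqrt d/a_l$. In particular $A\ne F$ for large $l$.

Each boundary component of a moat lies either in $A$ or in $F\setminus A$. Some moat has one component in each. If not, adjoin each moat to the set containing its boundary. Since the diameters of the moats tend to $0$, this would split the unit ball into two disjoint non-empty closed sets.

Let $n'$ be the stage of such a moat. One of its boundary components lies in $A$, so $n'\to\infty$ as $l\to\infty$. Take $l$ so large that $p_{n'}>p_n$. The map $g$ sends one of the two cycles from (a) into $W'$ and the other outside $V'$, and it preserves their linking number up to sign. By (b), $p_n$ divides the larger prime $p_{n'}$, which is absurd.
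\end{proof}

\begin{remark}
We do not know whether Theorem \ref{thm:line} holds in the plane. Its proof uses the order of the line, while the obstruction above needs linking numbers with arbitrarily large prime factors. Also, our formulas concern the endpoint of the Assouad spectrum. They do not give a representation of the spectrum at a fixed parameter.
\end{remark}

\end{document}
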